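\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathcal E}\newcommand{\U}{\mathcal U}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\NP}{NP}\DeclareMathOperator{\GNP}{GNP}
\DeclareMathOperator{\HP}{HP}\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\LP}{LP}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title[Limits of Newton polygons of character sums.]{Limits of Newton polygons of character sums and local Poincar\'e polynomials.}
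\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit, as $p$ tends to infinity in a residue class, of the generic Newton polygons of exponential sums on a torus twisted by an arbitrary multiplicative character. The result covers the dilates $j\Delta$, $j\geq2$, of every lattice polytope containing the origin, and needs no hypothesis on the monoid generated by the exponents. The limit is built from local Poincar\'e polynomials of faces. In general it is neither the Hodge polygon nor the twisted bound of Adolphson and Sperber. The error is $O(1/p)$. The same estimate holds for the reductions of a general polynomial over $\overline\Q$, and for the generic polygon it is uniform in the character when the origin is an interior point. Our polygon is a lower bound for every polytope, but is not always the limit when $j=1$.
\end{abstract}

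\subjclass{11T23, 14F30, 52B20}
\keywords{Character sums, $L$-functions, Newton polygons and polytopes}
\maketitle
\tableofcontents

\section{Introduction}

Let $\F_q$ be a field with $q=p^d$ elements, $\omega$ its Teichm\"uller character, and $\psi$ a nontrivial character of $\F_p$. Fix a finite set $A\subset\Z^n\setminus\{0\}$ spanning $\R^n$, let $\Delta$ be the convex hull of $A\cup\{0\}$, and put $f=\sum_{a\in A}\lambda_ax^a$. A coset $\gamma\in\Q^n/\Z^n$ killed by $q-1$ defines a character $\chi=\omega^{-(q-1)\gamma}$ of $(\F_q^\times)^n$. For $\lambda\in\F_q^A$ set
$$S_j=\sum_{x\in(\F_{q^j}^\times)^n}\chi(\mathrm N_{\F_{q^j}/\F_q}x)\,\psi(\mathrm{Tr}_{\F_{q^j}/\F_p}f(x)),\qquad L(f,\gamma;T)=\exp\sum_{j\geq1}S_j\frac{T^j}j.$$
We assume $f$ nondegenerate: for each face of $\Delta$ not containing $0$, the part of $f$ supported on that face has no critical point on the torus. Then $L(f,\gamma;T)^{(-1)^{n-1}}$ is a polynomial of degree $n!\,\mathrm{Vol}(\Delta)$ \cite{AS1,AS2}. Its $q$-adic Newton polygon $\NP(f,\gamma)$ is unchanged by extension of $\F_q$.

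Polygons are viewed as convex functions vanishing at $0$, and $\Pi\geq\Pi'$ means that $\Pi$ lies above $\Pi'$. For $P=\sum m_\alpha t^\alpha$, with $\alpha\in\Q$ and $m_\alpha\in\N$, let $\Pi(P)$ be the polygon having slope $\alpha$ with multiplicity $m_\alpha$. Juxtaposition and product are defined by $\Pi(P)\sqcup\Pi(Q)=\Pi(P+Q)$ and $\Pi(P)\times\Pi(Q)=\Pi(PQ)$. Both preserve inequalities between polygons with the same endpoints.

Let $C=\R_+\Delta$, and let $w(u)=\min\{\rho\geq0:u\in\rho\Delta\}$ be the weight on $C$. For a face $F$ of $C$, the Poincar\'e series of $F\cap\gamma$ has numerator
$$h_{F,\gamma}(t)=(1-t)^{\dim F}\sum_{u\in F\cap\gamma}t^{w(u)}.$$
Adolphson and Sperber proved that $\NP(f,\gamma)$ lies above the mean of the polygons $\Pi(h_{C,p^i\gamma})$, $0\leq i<d$. For $\gamma=0$ this mean is the Hodge polygon $\HP(\Delta)$, and the endpoints agree. By Grothendieck's specialization theorem \cite{Ka1,Wan2}, there is a lowest polygon among the $\NP(f,\gamma)$ over $\overline\F_p$, attained on a dense open set. We call it $\GNP(A,\gamma,p)$, or $\GNP(\Delta,\gamma,p)$ when $A$ consists of all nonzero lattice points of $\Delta$.

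\medskip

Consider first the trivial character. Wan showed that $\GNP(\Delta,0,p)=\HP(\Delta)$ for large $p$ congruent to $1$ modulo a suitable integer \cite{Wan1}. He conjectured that $\GNP(\Delta,0,p)$ tends to $\HP(\Delta)$ when the lattice points of $\Delta$ generate all but finitely many elements of $C\cap\Z^n$, and made a similar conjecture for the reductions of a general polynomial over $\overline\Q$ \cite[Conjectures 1.11, 1.12]{Wan2}. For one variable see \cite{Zhu1,BF}. Blache \cite{Bl1} obtained the limit $\HP(\Delta)$ for direct sums of segments along a basis of $\Z^n$, or of a sublattice containing $2\Z^n$. Zhu's preprint \cite{Zhu2} announces it under Wan's hypothesis; we do not use that work. Recently Ren \cite{Ren} proved, for every polytope, that the generic slopes corresponding to Hodge slopes less than $1$ are within $O(1/p)$ of them. Without Wan's hypothesis the higher slopes need not converge to the Hodge slopes. For nontrivial characters, limits along residue classes were studied in one variable in \cite{BFZ}, and for direct sums of segments in \cite{Bl1}.

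\medskip

We define a combinatorial polygon $\LP(A,\gamma,p)$, which depends on $p$ only through a residue class. For every $A$ and large $p$ it is a lower bound, refining that of Adolphson and Sperber (Corollary \ref{lower}). We then introduce a condition (W) on arithmetic progressions in $A$. It holds for the set of lattice points of every dilate $j\Delta$ with $j\geq2$, and for unions of segments along a basis of any sublattice. Under this condition we prove the following, for all slopes and all $\gamma$.
\begin{itemize}
\item[\it i/] $\GNP(A,\gamma,p)=\LP(A,\gamma,p)+O(1/p)$; this is Theorem \ref{lim}.
\item[\it ii/] The same estimate holds for the reductions of each polynomial in a dense open set defined over $\Q$; this is Theorem \ref{dense}.
\item[\it iii/] If $0$ is interior to $\Delta$, the estimate in {\it i/} is uniform over the characters of all orders; this is Theorem \ref{unif}.
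\end{itemize}
For $\gamma=0$ we deduce a necessary and sufficient condition for the limit to be the Hodge polygon. It contains the additive theorems of \cite{Bl1}, and shows that their exponent two cannot be replaced by three. We do not determine the limit when (W) fails. An example shows that it need not be $\LP$.

\medskip

The paper is arranged as follows. Section 2 defines $\LP$. Section 3 factors the $L$-function and shows that the Frobenius matrices approximately satisfy a differential system coming from characteristic zero. Section 4 computes the Galois group of this system by the fourth moment method of Larsen and Katz \cite{Ka2}. Sections 5 and 6 deduce the theorems from zero estimates, in the spirit of Shidlovskii's lemma \cite{Sh}. The last section treats the additive case and the examples.

\section{Faces, blocks and local Poincar\'e polynomials.}

In this section we fix $A$ and $\gamma$. Faces are faces of the cone $C$, including $C$ itself. We write $F^\circ$ for the relative interior of $F$, and $A_F=A\cap F$.

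\begin{defi}
The \emph{blocks} of $F$ are the parts of the finest partition of $A_F$ whose linear spans are in direct sum. A vector $e\neq0$ is a \emph{long direction} of a block $B$ if $B\cup\{0\}$ contains an arithmetic progression of difference $e$ which has four terms, or three terms one of which is $0$. The block is \emph{wide} if its long directions span $\R B$ and no homomorphism $\Z B\to\{\pm1\}$ equals $-1$ on all of $B$. Our condition is:
\begin{itemize}
\item[(W)] every block of every face is wide, or of the form $\{a\}$ or $\{a,-a\}$.
\end{itemize}
\end{defi}

\begin{rem}\label{dil}
Suppose each face is spanned by vectors $a$ with $a,2a\in A_F$. Then these vectors span each block, and every block is wide. This applies to the nonzero lattice points of $j\Delta$ for $j\geq2$, using the vertices of $\Delta$. It also applies to those of $\Delta$ if $0$ is a vertex and the edges at $0$ have lattice length at least $2$.
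\end{rem}

For faces $F'\subset F$, let $g_{F/F'}(t)$ be Stanley's $g$-polynomial of a cross-section of the pointed cone $F/\R F'$. It equals $1$ when that cone is simplicial. The \emph{local Poincar\'e polynomials} $\ell_{F,\gamma}$ are defined recursively by
\begin{equation}\label{rec}
h_{F,\gamma}=\sum_{F'\subset F}g_{F/F'}\,\ell_{F',\gamma}.
\end{equation}
They are weighted forms of Stanley's local $h^*$-polynomials \cite{St,Sta}. We write $\ell_{A,\gamma}$ for $\ell_{C,\gamma}$. All our constructions for $(\Z^n,A,\gamma)$ apply also to $(\Z B,B,c)$, with $B$ a block and $c\in\Q B/\Z B$. This defines $\ell_{B,c}$.

The following lemma will be used twice. Its use for Jacobian modules follows \cite{Bo}; see also \cite{Wg}. Let $K$ be a field of characteristic zero, and $\mathcal A_F$ the algebra of $K$-valued polynomial functions on $\Q F$. Grade it by an abelian group in which the common degree of the linear forms has infinite order. A bar denotes reduction modulo the linear forms.

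\begin{lem}\label{dec}
Let $(M_F)$ be finitely generated free graded $\mathcal A_F$-modules with compatible restriction maps. Assume that each map $M_F\to M_{\partial F}=\varprojlim_{F'\subsetneq F}M_{F'}$ is onto, and let $K_F$ be the image of its kernel in $\overline{M}_F$. Then
$$\overline M_F\simeq\bigoplus_{F'\subset F}G_{F/F'}\otimes K_{F'},$$
where $G_{F/F'}$ is a graded space with Poincar\'e polynomial $g_{F/F'}(t)$, and $t$ marks the degree of linear forms.
\end{lem}

\begin{proof}
This is the decomposition theorem \cite[Theorem 2.3]{BBFK}. We recall the argument, since we allow other gradings, and cones containing lines. Let $\mathcal L^{F'}$ be zero on faces not containing $F'$, equal to $\mathcal A_{F'}$ on $F'$, and equal on $F\supsetneq F'$ to the minimal free cover of $\mathcal L^{F'}_{\partial F}$. By Nakayama's lemma, $M_F$ is the sum of a minimal free cover of $M_{\partial F}$ and of a free module mapping to zero, with reduction $K_F$. By induction on faces, $M\simeq\bigoplus\mathcal L^{F'}\otimes K_{F'}$. Finally $\mathcal L^{F'}$ comes by extension of scalars from the minimal extension sheaf of the rational cone $C/\R F'$, whose reduced stalks have Poincar\'e polynomials $g_{F/F'}$ \cite{BBFK}.
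\end{proof}

A linear form $\xi$ acts on monomials by $\xi(x^u)=\xi(u)x^u$. Let $\mathrm{gr}\,K[F\cap\gamma]$ be the span of the $x^u$, $u\in F\cap\gamma$, graded by $w$. For $a\in A_F$, let $x^a$ send $x^u$ to $x^{a+u}$ if $w(a+u)=1+w(u)$, and to $0$ otherwise. For nondegenerate $f$ this is a finite free $\mathcal A_F$-module, $\xi$ acting as $\sum_{a\in A_F}\xi(a)\lambda_ax^a$. For $\gamma=0$ see \cite{Kou} and \cite[\S2]{AS1}; the general case is a direct summand of that of $f(x_1^m,\dots,x_n^m)$, where $m\gamma=0$.

Lemma \ref{dec} now shows that $\ell_{F,\gamma}$ is the Poincar\'e polynomial of the image of $K[F^\circ\cap\gamma]$ in $\overline{\mathrm{gr}\,K[F\cap\gamma]}$. In particular its coefficients are nonnegative. Let $\mathcal C_F(\gamma)$ be the finite set of cosets of $\Z A_F$ contained in $\gamma\cap\R F$. Each $c\in\mathcal C_F(\gamma)$ has a component $c_B\in\Q B/\Z B$ on each block of $F$. The cone $F$ is the product of the cones of its blocks, and their weights add. Hence
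\begin{equation}\label{mult}
\ell_{F,\gamma}=\sum_{c\in\mathcal C_F(\gamma)}\prod_B\ell_{B,c_B}.
\end{equation}

From now on $m$ is the least positive integer killing all these cosets $c$, for all $F$. Let $\nu\in(\Z/m\Z)^\times$ have order $r$. The number $h_{F,\gamma}(1)$ is the normalized volume of $\Delta\cap F$ if $\gamma$ meets $\R F$, and $0$ otherwise. So (\ref{rec}), applied to a block, gives $\ell_{B,\nu c_B}(1)=\ell_{B,c_B}(1)$, and the following mean makes sense.

\begin{defi}
Put $\HS(B,c_B,\nu)=\frac1r\sum_{i=0}^{r-1}\Pi(\ell_{B,\nu^ic_B})$. The \emph{limit polygon} is
$$\LP(A,\gamma,\nu)=\bigsqcup_F\ \bigsqcup_{c\in\mathcal C_F(\gamma)}\Big(\Pi(g_{C/F})\times\prod_{B\text{ block of }F}\HS(B,c_B,\nu)\Big).$$
\end{defi}

Such means are familiar as $\mu$-ordinary polygons; compare \cite{Bl2}. By (\ref{rec}) and (\ref{mult}), the slopes of $\LP$ are obtained by matching up the slopes of the polygons $\Pi(h_{C,\nu^i\gamma})$ and averaging. The Adolphson--Sperber polygon uses the increasing matching, so it lies below $\LP$.

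\medskip

We finish with bases. Over $\Q(\lambda)$, choose $\E_\gamma\subset C\cap\gamma$ such that the $x^b$, $b\in\E_\gamma$, form a basis of $\overline{\mathrm{gr}\,\Q(\lambda)[C\cap\gamma]}$. Do this so that a subset $\E_\gamma^\circ\subset C^\circ$ gives a basis of the image of $\Q(\lambda)[C^\circ\cap\gamma]$. We write $\Pi_\gamma=\Pi(\ell_{A,\gamma})$; its slopes are the $w(b)$, $b\in\E^\circ_\gamma$.

Invert a nonzero polynomial in $\Z[1/m][\lambda]$ to obtain a ring $R$ such that all points of $S=\mathrm{Spec}\,R$ are nondegenerate, and the $x^b$ generate $\mathrm{gr}\,R[C\cap\gamma]$ over the operators $\xi(f)$, with $\xi$ integral. Induction on $w(u)$ gives, modulo the images of the operators $\hbar\xi+\xi(f)$ on $R[\hbar][C\cap\gamma]$,
\begin{equation}\label{red}
x^u\equiv\sum_{b\in\E_\gamma}r_{u,b}(\lambda,\hbar)\,x^b,\qquad r_{u,b}\in R[\hbar],\quad\deg_\hbar r_{u,b}\leq w(u)-w(b).
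\end{equation}
These operators commute and their leading terms are the graded $\xi(f)$. So the $x^b$ form a basis of the quotient at every point of $S\times\mathbb A^1$. The $r_{u,b}$ are therefore unique, and homogeneous of degree $0$ in $(\lambda,\hbar)$. We shrink $S$ so that all this holds for every face, every block and every coset killed by $m$.

\begin{rem}\label{beta}
When $C=\R^n$ we may replace $\xi(u)$ by $\xi(u+\beta)$, for a vector $\beta$ of indeterminates. The same proof gives (\ref{red}) with coefficients in $R[\beta,\hbar]$. This allows complex cosets $\gamma+\beta$.
\end{rem}

\section{Exponential sums.}

Here $A$ is arbitrary, $p$ is large, $q\equiv1\bmod m$, and $\lambda$ is the Teichm\"uller lift of a point of $S(\F_q)$. We factor the $L$-function, then study the Frobenius matrices of the factors.

Let $\pi^{p-1}=-p$ and $\theta(z)=\exp(z+z^p/p)=\sum\theta_jz^j$. Recall that $v_p(\theta_j\pi^j)\geq j(p-1)/p^2$. For $j<p^2$, $\theta_j$ equals the coefficient $\alpha_j\in\Z_p$ of the Artin--Hasse series. Over a large enough finite extension of $\Q_p$, let $\mathcal B_{F,\gamma}$ be the Banach space with orthonormal basis $p^{w(u)/2}x^u$, $u\in F\cap\gamma$. On it act the operators $D_\xi=\xi+\pi\xi(f)$, where only the terms of $f$ in $A_F$ are kept.

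The operators $p^{1/2}\pi^{-1}D_\xi$ preserve the unit ball and reduce to the graded $\xi(f)$. Hence the Koszul complex of the $D_\xi$ is a resolution of $H_{F,\gamma}=\mathcal B_{F,\gamma}/\sum D_\xi\mathcal B_{F,\gamma}$, and this space has the monomial basis chosen above. Let $V_{F,\gamma}$ be the span in $H_{F,\gamma}$ of the $x^u$, $u\in F^\circ$. We write $V_{A,\gamma}$ for $V_{C,\gamma}$.

Let $\gamma'$ be the coset killed by $m$ with $p\gamma'=\gamma$. Put $U_px^v=x^{v/p}$ if $v/p\in\gamma'$, and $U_px^v=0$ otherwise. Dwork's operator
$$\Phi=U_p\circ\prod_{a\in A_F}\theta(\pi\lambda_ax^a):\mathcal B_{F,\gamma}\to\mathcal B_{F,\gamma'}$$
is completely continuous. It satisfies $\Phi D_\xi=pD'_\xi\Phi$, where $D'_\xi$ is formed with $\lambda^p$. It commutes with restriction to faces, so it maps $V_{F,\gamma}$ to $V_{F,\gamma'}$. Let $\Phi_q$ be the composite of $d$ successive such maps. The trace formula \cite{AS1,AS2} gives $L(f,\gamma;T)^{(-1)^{n-1}}=\det(1-T\Phi_q\,|\,H_{C,\gamma})$, and likewise for each face. Comparing degrees shows that $\Phi_q$ is invertible on every $H_{F,\gamma}$. We write $\NP(V)$ for its Newton polygon on a stable subspace $V$.

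\begin{propo}\label{fact}
The $x^b$, $b\in\E^\circ_\gamma$, form a basis of $V_{A,\gamma}$, and
$$\NP(f,\gamma)=\bigsqcup_F\ \bigsqcup_{c\in\mathcal C_F(\gamma)}\Big(\Pi(g_{C/F})\times\prod_B\NP(V_{B,c_B})\Big).$$
\end{propo}

\begin{proof}
Let $M_F$ be the sum of the generalized eigenspaces of $\Phi_q$ on $\mathcal B_{F,\gamma}\otimes\overline\Q_p$ for nonzero eigenvalues. It is graded by $\overline\Q_p^\times$, and $D_\xi$ has degree $q$. Taking such eigenspaces is exact for completely continuous operators \cite{Se}. So the Koszul complex of $M_F$ is a resolution of $H_{F,\gamma}\otimes\overline\Q_p$. The valuations of the eigenvalues are bounded below, so $M_F$ is finite free over $\mathcal A_F$, with $\xi$ acting as $D_\xi$. By exactness again, $M_F\to M_{\partial F}$ is onto and $K_F=V_{F,\gamma}\otimes\overline\Q_p$.

Lemma \ref{dec} gives $\NP(f,\gamma)=\bigsqcup_F\Pi(g_{C/F})\times\NP(V_{F,\gamma})$. It also shows that the numbers $\dim V_{F,\gamma}$ satisfy the recursion (\ref{rec}) at $t=1$. Thus $\dim V_{A,\gamma}=\#\E^\circ_\gamma$, which proves the first claim. Finally $\mathcal B_{F,\gamma}$ is the sum over $c$ of the completed tensor products of the spaces of the blocks. This is compatible with the $D_\xi$, with $\Phi_q$ and with interiors, so $V_{F,\gamma}=\bigoplus_c\bigotimes_BV_{B,c_B}$.
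\end{proof}

Teichm\"uller points are Zariski dense and the $r_{u,b}$ are homogeneous. The first claim therefore gives the identity
\begin{equation}\label{van}
r_{u,b}=0\qquad(u\in C^\circ\cap\gamma,\ b\notin\E^\circ_\gamma).
\end{equation}

Now let $\lambda$ vary, and put $s=1/\hbar$, $\partial_a=\lambda_a\partial/\partial\lambda_a$, $\delta=s\partial/\partial s$. The operators $\partial_a+s\lambda_ax^a$ and $\delta+sf$ commute with the $\xi+s\xi(f)$. By (\ref{van}) they define a connection $V_\gamma$ with basis $(x^b)_{b\in\E^\circ_\gamma}$. Its matrices, with entries in $R[s^{\pm1}]$, are
$$(\Omega_a)_{b,v}=s\lambda_a\,r_{v+a,b}(\lambda,1/s),\qquad\Omega=\sum_a\Omega_a.$$
We write $\Omega_a^{[k]}$, $\Omega^{[k]}$ for the matrices of the connection $\bigwedge^kV_\gamma$.

Let $\widehat R$ be the $p$-adic completion of $R$. The matrix of $\Phi$ on $H_{C,\gamma}$ is the value at $\lambda$ of a matrix over $\widehat R[\pi,1/p]$. We compare it with a matrix over $(R/p)[[s]]$:
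$$\Phi_{b,v}=\sum_{\mathbf j}\theta_{\mathbf j}\pi^{|\mathbf j|}\lambda^{\mathbf j}\,r_{u,b}(\lambda^p,1/\pi),\qquad\widetilde\Phi_{b,v}=\sum_{\mathbf j}\alpha_{\mathbf j}s^{|\mathbf j|}\lambda^{\mathbf j}\,r_{u,b}(\lambda^p,0).$$
Here $\theta_{\mathbf j}=\prod\theta_{j_a}$, $\alpha_{\mathbf j}=\prod\alpha_{j_a}$, and the sums run over the $\mathbf j\in\N^A$ for which $u=(v+\sum j_aa)/p$ lies in $\gamma'$. The comparison takes place in the ring
\begin{equation}\label{ring}
\widehat R[\pi]/(\pi^{p-1})=(R/p)[s]/(s^{p-1}),\qquad\pi\leftrightarrow s.
\end{equation}
We write $\ord$ for the $\pi$-adic or $s$-adic order; for a matrix it is the least order of an entry. Let $\Psi$ and $\widetilde\Psi$ be the $k$-th exterior powers of the submatrices of $\Phi$ and $\widetilde\Phi$ indexed by $\E^\circ_{\gamma'}\times\E^\circ_\gamma$. Their entries are indexed by sets $I,J$ of $k$ exponents, and we put $w(I)=\sum_{b\in I}w(b)$.

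\begin{lem}\label{frob}
Let $p$ be large in terms of the weights of the basis monomials.
\begin{itemize}
\item[i/] The $(I,J)$ entries of $\Psi$ and $\widetilde\Psi$ have order at least $pw(I)-w(J)$. If the integer $e$ is at most all these bounds, then $\pi^{-e}\Psi$ and $s^{-e}\widetilde\Psi$ agree in the ring (\ref{ring}).
\item[ii/] At each Teichm\"uller point, $(\pi^{w(J)-pw(I)}\Psi_{I,J})$ has unit determinant.
\item[iii/] There are matrices $\Xi_a,\Xi$ over $(R/p)[[s]]$ with
$$\partial_a\widetilde\Psi=\widetilde\Psi\,\Omega_a^{[k]}+s^p\,\Xi_a\widetilde\Psi,\qquad\delta\widetilde\Psi=\widetilde\Psi\,\Omega^{[k]}+s^p\,\Xi\,\widetilde\Psi.$$
\end{itemize}
\end{lem}

\begin{proof}
All three assertions follow from the corresponding ones for $\Phi$ and $\widetilde\Phi$.

{\it i/} We have $|\mathbf j|\geq pw(u)-w(v)$. Consider the contribution of the term $\hbar^l$ of $r_{u,b}$, so that $l\leq w(u)-w(b)$. If $|\mathbf j|<p^2$, then $\theta_{\mathbf j}=\alpha_{\mathbf j}$ and the order is at least
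$$|\mathbf j|-l\geq pw(b)-w(v)+(p-1)l.$$
If $|\mathbf j|\geq p^2$, the order is at least $|\mathbf j|(1-1/p)^2-(|\mathbf j|+w(v))/p\geq|\mathbf j|/2$. Divide by the power $\lceil pw(b)-w(v)\rceil$ of $\pi$ or $s$. Both entries become integral, and only the terms with $l=0$ and $|\mathbf j|<p^2$ survive in (\ref{ring}). These terms are the same.

{\it ii/} The untwisted $L$-function of $f(x_1^m,\dots,x_n^m)$ is the product of the twisted $L$-functions of $f$ over all cosets killed by $m$. Its Hodge slopes are the weights of all their basis monomials, and its Newton and Hodge polygons have the same endpoint. So the determinants of the integral matrices $(\pi^{w(v)-pw(b)}\Phi_{b,v})$, over all these cosets and the $d$ steps, have a unit as their product. Each is thus a unit. By (\ref{van}) the matrices are block triangular, so the same holds for our submatrices.

{\it iii/} Let $\Theta=\prod_a\sum_j\alpha_j(s\lambda_ax^a)^j$ modulo $p$. Let $J'$ be the quotient of $(R/p)[C\cap\gamma']$ by the $\xi(f')$, where $f'=\sum\lambda_a^px^a$. Then $\widetilde\Phi$ is the matrix of $y\mapsto U_p(\Theta y)\in J'((s))$ on the basis monomials. We have
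$$\partial_a\Theta=\Theta\sum_{i\geq0}(s\lambda_ax^a)^{p^i},\qquad\delta\Theta=\sum_a\partial_a\Theta,\qquad\xi(\Theta)=\sum_a\xi(a)\partial_a\Theta.$$
As $U_p\circ\xi=0$ in characteristic $p$, the last formula gives
$$U_p\big(\Theta\,(\xi(y)+s\xi(f)y)\big)=-\sum_{i\geq1}s^{p^i}\xi(f')^{p^{i-1}}U_p(\Theta y),$$
which is zero in $J'((s))$. So our map respects the relations (\ref{red}). Now apply $\partial_a$ to $U_p(\Theta x^v)$, noting that it kills $r_{u,b}(\lambda^p,0)$. The term $i=0$ gives $\widetilde\Phi\Omega_a$. The other terms multiply $U_p(\Theta x^v)$ by $\sum_{i\geq1}(s\lambda_a)^{p^i}x^{p^{i-1}a}$, which by (\ref{van}) preserves the span of $\E^\circ_{\gamma'}$. The same computation applies to $\delta$.
\end{proof}

\begin{coro}\label{lower}
For every $A$ and $\gamma$, and all large $p$, we have $\GNP(A,\gamma,p)\geq\LP(A,\gamma,p)$, with the same endpoints.
\end{coro}

\begin{proof}
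The trace of $\bigwedge^k\Phi_q$ on $V_{B,c}$ is a sum over cycles $I_0,\dots,I_d=I_0$. By {\it i/}, each term has order at least $(p-1)\sum_{i<d}w(I_i)$. So the trace has $q$-adic valuation at least $\HS(B,c,p)(k)$. For $k=\dim V_{B,c}$ there is equality, by {\it ii/}. Proposition \ref{fact} gives the bound at all points of $S(\overline\F_p)$, hence for the generic polygon.
\end{proof}

\section{Differential Galois groups.}

In this section $A$ is a single block and generates $\Z^n$. Let $\T$ be the complex torus of dimension $n$, and $\phi:\T\to\mathbb A^A$ the embedding $x\mapsto(x^a)$. Let $V$ be the connection $V_\gamma$ at $s=1$, over $\CC(\lambda)$, and $N$ its rank. When $C=\R^n$ we allow $\gamma$ to be complex, as in Remark \ref{beta}.

\begin{propo}\label{gal}
Suppose $A$ is wide and $N\geq2$. Then the differential Galois group of $V$ contains $\mathrm{SL}_N$. If $\gamma$ is rational and the coordinates of $\lambda\in\CC^A$ are algebraically independent over $\Q$, then so does the group of $\delta Y=Y\Omega(\lambda,s)$ over $\CC(s)$.
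\end{propo}

We need two lemmas, and the following standard facts \cite[Appendice 2]{Ma}. The Fourier transform $\mathcal F$ is an exact equivalence on holonomic $\mathcal D$-modules on $\mathbb A^A$. For a morphism $\mu:Z\to\mathbb A^A$ and a connection $\mathcal L$ on a smooth variety $Z$, it turns $\mu_!\mathcal L\to\mu_*\mathcal L$ into the map forgetting supports on the relative de Rham cohomology of $\mathcal L\otimes e^{\langle\lambda,\mu\rangle}$. We take $\mathcal L=\mathcal O_\T x^\gamma$.

\begin{lem}\label{simple}
The connection $V$ is the generic fibre of $\mathcal F(\phi_{!*}\mathcal L)$. In particular it is simple or zero.
\end{lem}

\begin{proof}
The module $\mathcal H=\mathcal F(\phi_*\mathcal L)$ is the quotient of $\CC[\lambda][x^u:u\in\gamma]$ by the images of the $\xi+\xi(f)$, and $\partial/\partial\lambda_a$ sends $x^u$ to $x^{u+a}$. Let $\mathcal V$ be its simple submodule $\mathcal F(\phi_{!*}\mathcal L)$. The image of $\phi$ is closed in $\mathbb G_m^A$. So $\prod_a\partial/\partial\lambda_a$ is bijective on $\mathcal H$ and locally nilpotent on $\mathcal H/\mathcal V$. If $C=\R^n$, then $\phi$ is a closed embedding and $\mathcal V=\mathcal H$, which settles that case.

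In general, $\CC[C^\circ\cap\gamma]$ is finitely generated over $\CC[\N A]$. So for large $j$ all the $x^u$ with $u\in C_j=j\sum_aa+C^\circ$ lie in $\mathcal V$. They span a nonzero submodule over $\CC[\lambda]$, which must be $\mathcal V$.

Let $\xi_i$ be the primitive forms defining the facets of $C$, and consider the regions $\{u\in\gamma:\xi_i(u)\geq m_i\text{ for all }i\}$, with $m_i\in\xi_i(\gamma)$. Raising one $m_i$ by $1$ removes a quotient on which $\xi_i+\xi_i(f)$ acts as the scalar $m_i$. If $m_i\neq0$, this does not change Koszul homology. Therefore the inclusions $C_j\subset C^\circ$ and $C\subset\R^n$ induce isomorphisms on Koszul homology, and $\mathcal V\otimes\CC(\lambda)=V$.
\end{proof}

\begin{lem}\label{sidon}
Suppose $A$ is wide, and let $X\subset\T^4$ be defined by $\phi(x_1)+\phi(x_2)=\phi(x_3)+\phi(x_4)$. Apart from $(x_3,x_4)=(x_1,x_2)$ and $(x_3,x_4)=(x_2,x_1)$, every component of $X$ has dimension less than $2n$.
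\end{lem}

\begin{proof}
Let $e$ be a long direction and $y_i=x_i^e$. We claim that on $X$ the four numbers $y_i^2$ are equal in pairs. For a progression with four terms, Vandermonde's determinant shows that each value $y_i$ occurs at least twice. For $0,e,2e$, or its opposite, we get $\{y_1,y_2\}=\{y_3,y_4\}$. For $-e,0,e$ we get either this, or $y_1+y_2=y_3+y_4=0$.

Choose a basis $e_1,\dots,e_n$ of $\Q^n$ made of long directions. Then $X$ is covered by the groups $\{x_i^{2e_j}=x_{\tau_j(i)}^{2e_j}\text{ for all }i,j\}$, where each $\tau_j$ is an involution of $\{1,2,3,4\}$ without fixed point. These groups have dimension $2n$. A component of $X$ of dimension at least $2n$ is thus a coset of the identity component of one of them.

Let $a=\sum a_je_j\in A$. By independence of characters, $x_1^a$ coincides on that identity component with some $x_i^a$, $i\neq1$. This forces $\tau_j(1)=i$ whenever $a_j\neq0$. Sort the $e_j$ according to $\tau_j$. We get three subspaces in direct sum whose union contains $A$. As $A$ is a single block, all the $\tau_j$ are equal.

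If the coset is $x_3=\zeta x_1$, $x_4=\zeta'x_2$, then $\zeta^a=\zeta'^a=1$ for all $a$, so $\zeta=\zeta'=1$. The case $x_4=\zeta x_1$ is the same. If it is $x_2=\zeta x_1$, $x_4=\zeta'x_3$, then $\zeta^a=-1$ for all $a$, which is excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gal}]
\emph{The adjoint representation.} Let $\mu(x_1,x_2)=\phi(x_1)+\phi(x_2)$ and $\mathcal M=\mathcal L\boxtimes\mathcal L$. By Lemma \ref{simple} and the K\"unneth formula, $V\otimes V$ is the generic fibre of $\mathcal F(\mathcal I)$, where $\mathcal I$ is the image of $\mathcal H^0\mu_!\mathcal M\to\mathcal H^0\mu_*\mathcal M$. These modules are regular, so we may compute with perverse sheaves.

By Lemma \ref{sidon} there is a dense open $O\subset\T^2$ on which $\mu$ is an \'etale double cover of a smooth locally closed subvariety, with involution $(x_1,x_2)\mapsto(x_2,x_1)$. For $Z=\T^2\setminus O$ we have $\dim Z\times_\mu Z<2n$. So the locus where the fibres of $\mu|_Z$ have dimension $i$ has dimension at most $2n-2i-1$. It follows that $\mu_!(\mathcal M|_Z)$ lies in perverse degrees $\leq-1$. Hence $\mathcal H^0\mu_!(\mathcal M|_O)\to\mathcal H^0\mu_!\mathcal M$ is onto, and dually $\mathcal H^0\mu_*\mathcal M\to\mathcal H^0\mu_*(\mathcal M|_O)$ is injective. Thus $\mathcal I$ is the intermediate extension of the direct image of $\mathcal M|_O$ on $\mu(O)$. As $\mathcal M$ is symmetric, that direct image is a sum of two local systems of rank one.

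So $V\otimes V$ has length at most two, and $\mathrm{Sym}^2V$ and $\bigwedge^2V$ are simple, of different ranks. The Galois group $G$ of $V$ is reductive since $V$ is simple, and
$$\dim\End_G(\End V)=\dim\End_G(V\otimes V)=2.$$
Therefore $G$ acts irreducibly on $\mathfrak{sl}_N$.

\emph{Irregularity.} Work over an algebraic closure $K$ of $\CC(\lambda)$. As $s\to\infty$, $\Omega/s$ tends to the matrix of multiplication by $f$ on the image $J^\circ$ of $K[C^\circ\cap\gamma]$ in $J=K[C\cap\gamma]/(\xi(f))$. We show that this matrix has a simple eigenvalue.

With the $e_j$ as above, some polynomial $\sum_jx^{a_j}(x^{e_j}-1)^2$ is supported on $A\cup\{0\}$. It has a nondegenerate critical point at $x=1$. So the generic $f$ has a nondegenerate critical point on the torus. There $J$ has length one, and so has $J^\circ$, because $\prod_ax^a$ kills $J/J^\circ$.

Any point $y=(y_a)$ of the support of $J$ in $\mathrm{Spec}\,K[\N A]$ lies in the torus orbit of some face, and is a critical point of $f$ on this orbit. The chain rule then gives $\partial f(y)/\partial\lambda_a=y_a$. So distinct points of the support have distinct values of $f$, and we have our simple eigenvalue. Since $N\geq2$, the leading matrix of $\End V_\gamma$ at $s=\infty$ is not nilpotent. Thus $\End V_\gamma$ is irregular on the generic line $s\mapsto s\lambda$, and its Galois group on this line has positive dimension.

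\emph{Conclusion.} Let $L/\CC(\lambda)$ be a Picard--Vessiot extension for $\End V$. Its group is the image $\overline G$ of $G$ in $\mathrm{PGL}_N$. The derivation $\sum\partial_a$ commutes with each $\partial_a$; let $L_0\subset L$ be its field of constants. For a fixed $a$, the field $L_0(\lambda_a)$ contains $\CC(\lambda)$ and is a $\overline G$-stable differential subfield. So it corresponds to a normal subgroup $G_1$ of $\overline G$.

By homogeneity, $L/L_0(\lambda_a)$ is also a Picard--Vessiot extension for $\End V_\gamma$ on the generic line. Comparing transcendence degrees, the group on this line has dimension $\dim G_1$, which is therefore positive. The Lie algebra of $G_1$ is a nonzero $G$-submodule of $\mathfrak{sl}_N$, hence all of it. So $\overline G$ and the group on the generic line both equal $\mathrm{PGL}_N$. This proves both assertions, since the Galois group is unaffected by extension of an algebraically closed field of constants.
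\end{proof}

\begin{rem}\label{bessel}
For $A=\{1\}$ we have $N\leq1$. For $A=\{1,-1\}$ and $\gamma=\beta+\Z$, we have $N=2$, and the system in $s$ is Bessel's equation $\delta^2y=(\beta^2+4\lambda_1\lambda_{-1}s^2)y$. Its group is $\mathrm{SL}_2$ unless $\gamma=\frac12+\Z$ \cite{Ko}. In that case $\ell_{A,\gamma}=2t^{1/2}$, and $\Pi_\gamma$ is a single segment.
\end{rem}

\section{Asymptotic behaviour, fixed character.}

We fix a set $A$ satisfying (W) and a coset $\gamma\in\Q^n/\Z^n$. The letter $\kappa$ denotes constants independent of $p$.

\begin{theo}\label{lim}
For all large $p$,
$$\LP(A,\gamma,p)\leq\GNP(A,\gamma,p)\leq\LP(A,\gamma,p)+\kappa/p.$$
In particular $\GNP(A,\gamma,p)$ tends to $\LP(A,\gamma,\nu)$ as $p\to\infty$ with $p\equiv\nu\bmod m$. This applies to $\GNP(j\Delta,\gamma,p)$ for every $n$-dimensional lattice polytope $\Delta$ containing $0$ and every $j\geq2$.
\end{theo}

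\begin{theo}\label{dense}
There is a dense open $\U\subset\mathbb A^A$, defined over $\Q$, with the following property. For each $f\in\U(\overline\Q)$ there is $\kappa$ such that, for all $p>\kappa$ and all primes $\p$ above $p$,
$$\LP(A,\gamma,p)\leq\NP(f\bmod\p,\gamma)\leq\LP(A,\gamma,p)+\kappa/p.$$
\end{theo}

Theorem \ref{lim} follows from Corollary \ref{lower}, Remark \ref{dil}, and Theorem \ref{dense} applied to one polynomial. For Theorem \ref{dense}, Proposition \ref{fact} reduces us to the estimate
\begin{equation}\label{goal}
\NP(V_{A,\gamma})\leq\HS(A,\gamma,p)+\kappa/p,
\end{equation}
where $A$ is now a single block allowed by (W), generating $\Z^n$. We may fix the class $\nu$ of $p$, of order $r$. Put $\gamma_i=\nu^{-i}\gamma$.

The endpoints agree, so by convexity it suffices to prove (\ref{goal}) at each interior vertex $k$ of the mean polygon. Such a $k$ is a vertex of some $\Pi_{\gamma_i}$. Permuting the factors of $\Phi_q$ cyclically, which replaces $f$ by a Galois conjugate, we may assume $i=0$. Then there is a unique $k$-element subset $I_0\subset\E^\circ_\gamma$ of least weight.

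Let $X_0,\dots,X_{r-2}$ be square matrices of indeterminates of size $\binom Nk$, and $X_{r-1}$ a row vector. Given points $\lambda^{(0)},\dots,\lambda^{(r-1)}$ of $S$, extend $\delta$ by $\delta X_i=X_i\Omega^{[k]}_{\gamma_i}(\lambda^{(i)},s)$. Define forms, linear in each $X_i$, by
$$P_0=(X_{r-1}\cdots X_0)_{I_0},\qquad P_{j+1}=\delta P_j.$$

\begin{lem}\label{zero}
There is a dense open $\U\subset S_\Q$ such that, when all $\lambda^{(i)}$ lie in $\U$ and $s=1$, the $P_j$ have no common zero with every $X_i\neq0$.
\end{lem}

\begin{proof}
Suppose first that each $\lambda^{(i)}\in\CC^A$ has algebraically independent coordinates. We make no assumption on the relations between different $\lambda^{(i)}$. Let $G$ be the identity component of the Galois group of the direct sum of the $r$ systems. By Proposition \ref{gal} and Remark \ref{bessel}, $G$ is reductive and acts irreducibly on each $\bigwedge^kV_{\gamma_i}$.

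Let $(X_i)$ be a common zero, and $Y_i(s)$ the fundamental matrix of $\bigwedge^kV_{\gamma_i}$ with $Y_i(1)=1$. Then $P_0((X_iY_i(s))_i)$ vanishes to infinite order at $s=1$, so it is zero. Applying $g\in G$ and evaluating at $1$, we get
$$X_{r-1}\,g\,X_{r-2}\,g\cdots X_0\,g\,e_{I_0}=0\qquad(g\in G),$$
where $e_{I_0}$ is the basis column vector. Let $\tau$ be a regular cocharacter of $G$. On the $i$-th representation, the leading term of $\tau(z)$ as $z\to\infty$ is the projector $\epsilon_i\epsilon_i^*$ on the highest weight line. Take $g=g'\tau(z)g''$. The leading coefficient of our identity is
$$(X_{r-1}g'\epsilon_{r-1})\cdot\prod_{i=0}^{r-2}(\epsilon^*_{i+1}g''X_ig'\epsilon_i)\cdot(\epsilon_0^*g''e_{I_0})=0.$$
If every $X_i$ is nonzero, irreducibility of the representations makes each factor a nonzero function on the irreducible variety $G\times G$. This is a contradiction.

The tuples for which a common zero exists form a closed subset $Z$ of $S_\Q^r$, since a product of projective spaces is proper. Embed the generic point of a component of $Z$ in $\CC$. By the above, this component fails to dominate one of the factors $S_\Q$. Removing from $S_\Q$ the closures of these finitely many images gives $\U$.
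\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We intersect the finitely many open sets of Lemma \ref{zero}, for all blocks, cosets, classes $\nu$ and vertices $k$. It remains to prove (\ref{goal}) at $k$.

Let $\lambda\in\U(E)$, with $E/\Q$ finite Galois. For $\sigma\in\mathrm{Gal}(E/\Q)$ take $\lambda^{(i)}=\sigma^i\lambda$. By Lemma \ref{zero} and properness, the $P_j$ have no common zero with every $X_i\neq0$ over the generic point of the $s$-line. For each choice of one coordinate $z_i$ in each $X_i$, the Nullstellensatz gives
$$D(s)(z_0\cdots z_{r-1})^M=\sum_{j\leq M}Q_jP_j.$$
Here $0\neq D\in E[s]$, and the $Q_j$ are forms over $E[s]$ of degree $M-1$ in each $X_i$. Reduce these finitely many identities modulo a large prime $\p$, and choose the $z_i$ of least order. For all $X_i$ over $\overline\F_p((s))$ we obtain
\begin{equation}\label{null}
\min_{j\leq M}\ord P_j(X)\leq\sum_i\ord X_i+\kappa.
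\end{equation}

Let $\sigma$ be the Frobenius at $\p$. Let $\Psi_i,\widetilde\Psi_i$ be the matrices of Lemma \ref{frob} for $\gamma_i$, at the point $\lambda^{p^i}\equiv\sigma^i\lambda$. Take $X_i=\widetilde\Psi_i$, keeping only the row $I_0$ when $i=r-1$. Put $\eta=\sum_{i<r}\Pi_{\gamma_i}(k)$. By parts {\it i/} and {\it ii/} of Lemma \ref{frob}, applied to a row of least weight,
$$p\,\Pi_{\gamma_{i+1}}(k)-\kappa\leq\ord\widetilde\Psi_i\leq\ord X_i\leq p\,\Pi_{\gamma_{i+1}}(k).$$
By part {\it iii/}, the difference $\delta^j(P_0(X))-P_j(X)$ has order at least $p\eta+p-\kappa$ for $j\leq M$. The derivation $\delta$ does not lower orders. So (\ref{null}) gives $\ord P_0(X)\leq p\eta+\kappa$ for large $p$. The congruence in {\it i/} has relative precision $p-1$, so it transfers this bound to $Q=\Psi_{r-1}\cdots\Psi_0$. Together with the lower bounds in {\it i/}, we get
$$\ord Q_{I_0,I_0}\leq p\eta+\kappa,\qquad\ord Q_{I,J}\geq p\eta+p\,(w(I)-w(I_0))-\kappa.$$

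Take $q=p^{r[E:\Q]}$. Then $\bigwedge^k\Phi_q$ is a product of $[E:\Q]$ such matrices $Q$, attached to conjugates of $\lambda$. We have $w(I)>w(I_0)$ for $I\neq I_0$. So for large $p$ the product of the $(I_0,I_0)$ entries has smaller order than every other term of the trace. The $q$-adic valuation of the trace is therefore at most
$$\frac{p\eta+\kappa}{r(p-1)}=\HS(A,\gamma,p)(k)+O(1/p).\qedhere$$
\end{proof}

\section{Asymptotic behaviour, varying character.}

We now let $\gamma$ vary with $p$, so that its order and the degree of the field are unbounded.

\begin{theo}\label{unif}
Suppose that $A$ satisfies {\rm(W)} and that $0$ is interior to $\Delta$. There is $\kappa$, depending only on $A$, such that for all $p>\kappa$ and all $\gamma$ of order prime to $p$,
$$\LP(A,\gamma,p)\leq\GNP(A,\gamma,p)\leq\LP(A,\gamma,p)+\kappa/p.$$
If moreover $A$ is a single block generating $\Z^n$, then $\LP$ is the Adolphson--Sperber polygon. Their bound is then sharp up to $\kappa/p$ for all characters at once.
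\end{theo}

The only face is $C=\R^n$, so $\ell_{A,\gamma}=h_{C,\gamma}$, and the last assertions follow from the first. The $L$-function splits over a bounded number of cosets into tensor products over the blocks. So we may assume that $A$ is a single block generating $\Z^n$.

We first make the bases uniform. We have $w(a+u)=1+w(u)$ exactly when $w(a)=1$ and $a,u$ lie in the cone over one facet of $\Delta$. Represent $\gamma$ by a vector in $[0,1)^n$. The set of $u\in\Z^n$ with $\gamma+u$ in a given such cone depends only on the integer parts of finitely many integral linear forms at $\gamma$. This leaves finitely many types; choose a rational representative $\gamma^*$ of each.

If $\gamma$ has the type of $\gamma^*$, translation by $\beta=\gamma-\gamma^*$ identifies the two modules $\mathrm{gr}\,R[\,\cdot\,]$, apart from their gradings. So we may use a single ring $R$, and the bases $\E_\gamma=\E_{\gamma^*}+\beta$, whose weights are bounded. Then (\ref{red}) holds over $R\otimes\Z_{(p)}$, and by uniqueness its coefficients are specializations of those of Remark \ref{beta}. Lemma \ref{frob} and Corollary \ref{lower} therefore hold for $p>\kappa$, independently of $\gamma$. Fix $k$ with $0<k<N$.

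\begin{lem}\label{bal}
There is $\kappa_1$ with the following property, for large $p$ and all $\gamma$. Let $\rho$ be a row vector over $(R/p)[[s]]$ with $\ord\rho\leq p/2$ and $\partial_a\rho\equiv\rho\,\Omega_a^{[k]}\bmod s^p$ for all $a$. Then $\ord\rho_I\leq\ord\rho+\kappa_1$ for every $I$.
\end{lem}

\begin{proof}
Fix the type and $I$. Consider the column vectors $v_{\mathbf j}=\prod_a(\partial_a+\Omega_a^{[k]})^{j_a}e_I$, with entries in $R[\beta,s^{\pm1}]$. For every $\beta\in\CC^n$ the connection $\bigwedge^kV$ is simple. This follows from Proposition \ref{gal}, or from Lemma \ref{simple} when $A=\{1,-1\}$. So for every $\beta$, some maximal minor of the $v_{\mathbf j}$ is a nonzero function of $(\lambda,s)$.

Clear denominators in these minors and expand in $(\lambda,s)$. The coefficients are polynomials in $\beta$ without common complex zero, so finitely many of them generate an ideal of $\Z[\beta]$ containing a nonzero integer. Hence, for large $p$ and all $\beta\in\F_p^n$, one minor from a fixed finite list is nonzero modulo $p$. Its order is bounded. For the $\mathbf j$ involved we have $\rho v_{\mathbf j}\equiv\partial^{\mathbf j}\rho_I\bmod s^{p-\kappa}$. Cramer's rule gives $\ord\rho\geq\min(\ord\rho_I,p-\kappa)-\kappa_1$, and the claim follows.
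\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Let $\varphi$ send each $\lambda_a$ to $\lambda_a^p$ and fix $\pi$ and $s$. Write $\Psi_\gamma$ for the matrix $\Psi$ with source coset $\gamma$. Define row vectors over $\widehat R[\pi,1/p]$ by
$$\rho_0=(1,\dots,1),\qquad\rho_{j+1}=\varphi(\rho_j)\,\Psi_{p^{j+1}\gamma}.$$
We show by induction that every coordinate of $\rho_j$ has order at most $\ord\rho_j+\kappa_1$.

Assume this for $j$, and apply it to a coordinate of least weight. Lemma \ref{frob} {\it ii/} gives
\begin{equation}\label{step}
\ord\rho_{j+1}\leq\ord\rho_j+p\,\Pi_{p^j\gamma}(k)+\kappa_1.
\end{equation}
Take the largest integer $e$ allowed in Lemma \ref{frob} {\it i/}, so that $e\geq p\,\Pi_{p^j\gamma}(k)-\kappa$. Then $\pi^{-e-\ord\rho_j}\rho_{j+1}$ is integral, of bounded order. In the ring (\ref{ring}) it agrees with $\rho=\varphi(\rho')s^{-e}\widetilde\Psi$, where $\rho'$ is a vector over $(R/p)[s]$ representing $\pi^{-\ord\rho_j}\rho_j$. The $\partial_a$ kill $\varphi(\rho')$. So by Lemma \ref{frob} {\it iii/}, $\rho$ satisfies the hypotheses of Lemma \ref{bal}. The resulting bounds are less than $p-1$, so they transfer to $\rho_{j+1}$. This completes the induction.

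Let $r$ be the order of $p$ modulo $m$. Summing (\ref{step}) gives
$$\ord\rho_{jr}\leq jr\,\big(p\,\HS(A,\gamma,p)(k)+\kappa_1\big).$$
At a Teichm\"uller point, the map $\rho_{jr}\mapsto\rho_{(j+1)r}$ is a semilinear Frobenius operator whose slopes are at least $\mu=r\,\GNP(A,\gamma,p)(k)$. We use Katz's basic slope estimate \cite[1.4.3]{Ka1}: if an $F$-crystal of rank $N'$ over a perfect field has all slopes $\geq\mu$, then $F^{j+N'-1}$ is divisible by $p^{\lceil j\mu\rceil}$. Apply it over the Witt vectors, after multiplying by a fixed power of $p$ to make the operator integral. We get
$$\ord\rho_{jr}\geq jr(p-1)\GNP(A,\gamma,p)(k)-O(1)$$
at every point, with $O(1)$ independent of $j$ and of the point. The order in $\widehat R[\pi,1/p]$ is the least of the orders at Teichm\"uller points, so it satisfies the same bound. Letting $j\to\infty$, we find
$$(p-1)\GNP(A,\gamma,p)(k)\leq p\,\HS(A,\gamma,p)(k)+\kappa_1.\qedhere$$
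\end{proof}

\section{The additive case, and examples.}

We can now say exactly when the additive limit is the Hodge polygon.

\begin{coro}\label{crit}
Suppose $A$ satisfies {\rm(W)}. Then $\GNP(A,0,p)$ tends to $\HP(\Delta)$ along $p\equiv\nu\bmod m$ if and only if the following holds. For each face $F$ and each $c\in(\Z^n\cap\R F)/\Z A_F$ with $\prod_B\ell_{B,c_B}\neq0$, there are rationals $\alpha_B$ of sum zero such that $\ell_{B,\nu c_B}=t^{\alpha_B}\ell_{B,c_B}$ for every block $B$ of $F$.

In particular, $\GNP(A,0,p)=\HP(\Delta)+O(1/p)$ if all the groups $(\Z^n\cap\R F)/\Z A_F$ are killed by $2$.
\end{coro}

\begin{proof}
Let $s_{B,c_B}(j)$ be the $j$-th slope of $\Pi(\ell_{B,c_B})$. By (\ref{rec}) and (\ref{mult}), the slopes of $\HP(\Delta)$ are the numbers $i+\sum_Bs_{B,c_B}(j_B)$, with $i$ a slope of $\Pi(g_{C/F})$. Those of $\LP$ are their means along the orbits of $c\mapsto\nu c$. Averaging strictly lowers the sum of squares, unless the numbers are constant along the orbits. So the polygons agree exactly in that case. Varying one $j_B$ at a time turns this constancy into the stated condition.
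\end{proof}

\begin{rem}
Let $f_1,\dots,f_n$ be a basis of any sublattice $M\subset\Z^n$, and $A=\{jf_i:-d_i'\leq j\leq d_i,\ j\neq0\}$. Then (W) holds, and the groups above embed in $\Z^n/M$. Moreover $\HP(\Delta)\leq\GNP(\Delta,0,p)\leq\GNP(A,0,p)$. For $M\supset2\Z^n$ we thus recover \cite[Th\'eor\`emes 4.1, 4.2, 6.1, 6.2]{Bl1}.

Exponent three behaves differently. In the lattice $\Z^7+\Z(\frac13,\dots,\frac13)$, let $\Delta$ have vertices $0,2e_1,\dots,2e_7$. Its lattice points all lie in $\Z^7$. The two other cosets meet no proper face of $C$, and their local polynomials are $t^{7/6}(1+t^{1/2})^7$ and $t^{7/3}(1+t^{1/2})^7$. So the limit of $\GNP(\Delta,0,p)$ is the polygon of
$$(1+t^{1/2})^7(1+t^{7/6}+t^{7/3})\quad\text{or}\quad(1+t^{1/2})^7(1+2t^{7/4}),$$
according as $p\equiv1$ or $2\bmod3$.
\end{rem}

\begin{rem}\label{kl}
For direct sums of segments, \cite[Proposition 5.1, Th\'eor\`eme 5.1]{Bl1} describes the twisted limit both as the Adolphson--Sperber polygon and as a product of one-dimensional polygons. These two descriptions do not always agree, and the blocks decide between them.

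Let $\Delta$ have vertices $\pm e_1,\pm e_2$, and take $\gamma=(\frac15,\frac25)$ and $p\equiv2\bmod5$. There are two blocks. For each, $\HS$ is the mean of the polygons with slopes $(\frac15,\frac45)$ and $(\frac25,\frac35)$, so it has slopes $(\frac3{10},\frac7{10})$. The limit is the product, with slopes $(\frac35,1,1,\frac75)$. The Adolphson--Sperber polygon has slopes $(\frac35,\frac45,\frac65,\frac75)$. For $2\Delta$ there is a single block, and the limit is the Adolphson--Sperber polygon.
\end{rem}

We end by showing that the last assertion of Theorem \ref{lim} does not extend to $j=1$.

\begin{propo}
There are a lattice polytope $\Delta\subset\R^4$, with set of nonzero lattice points $A$, and a coset $\gamma$ of order $5$, such that $\GNP(\Delta,\gamma,p)$ does not tend to $\LP(A,\gamma,2)$ along $p\equiv2\bmod5$.
\end{propo}

\begin{proof}
Take $\gamma=(\frac15,\frac25,\frac15,0)$, and let $A$ be the support of
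$$f=\lambda_1x_1+\lambda_2x_3/x_1+\lambda_3x_2+\lambda_4x_3/x_2+x_4(\lambda_5+\lambda_6x_3).$$
It is a single block and generates $\Z^4$. The five facets of $C$ are defined by the forms $u_4$ and $u_3+\epsilon_1u_1+\epsilon_2u_2$, with $\epsilon_i\in\{0,1\}$. Call the first facet $F$; it is the cone over a unit square. The weight is $u_1+u_2+2u_3+u_4$ minus twice the least of the five forms. It is linear on the five cones joining $e_3+e_4$ to the facets, and the last four of these are unimodular. It follows that $A$ is the set of all nonzero lattice points of $\Delta$.

On $\gamma$ the five forms take the values $0,\frac15,\frac25,\frac35,\frac45$ modulo $1$. So $F$ is the only proper face meeting $\gamma$, and no point of $\gamma$ lies in two of the five cones. The first cone contributes $h_{F,\gamma}=\ell_{F,\gamma}$ to $h_{C,\gamma}$. The other four therefore contribute
$$\ell_{A,\gamma}=t\,(t^{1/5}+t^{4/5})(t^{2/5}+t^{3/5}).$$
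The result is the same for each $2^i\gamma$. So $\HS(A,\gamma,2)$ has slopes $(\frac85,\frac95,\frac{11}5,\frac{12}5)$.

On the other hand, the sum over $x_4$ equals $q-1$ if $x_3=-\lambda_5/\lambda_6$, and $-1$ otherwise. Hence the reciprocal roots of the $L$-function are those of the face $F$ together with four numbers $q\zeta\alpha_1\alpha_2$. Here $\zeta$ is a root of unity, and $\alpha_1,\alpha_2$ are reciprocal roots for Kloosterman sums twisted by $\frac15$ and $\frac25$. By Corollary \ref{lower} and Remark \ref{kl}, $\NP(V_{A,\gamma})$ lies above the polygon with slopes $(\frac85,2,2,\frac{12}5)$. So $\GNP(\Delta,\gamma,p)$ lies above the polygon obtained from $\LP(A,\gamma,2)$ by replacing the slopes $\frac95,\frac{11}5$ by $2,2$. That polygon lies above $\LP(A,\gamma,2)$ and differs from it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} {\sc A. Adolphson, S. Sperber:} Exponential sums and Newton polyhedra: cohomology and estimates, {\it Ann. of Math.} {\bf 130} (1989), 367--406.

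\bibitem{AS2} {\sc A. Adolphson, S. Sperber:} Twisted exponential sums and Newton polyhedra, {\it J. reine angew. Math.} {\bf 443} (1993), 151--177.

\bibitem{BBFK} {\sc G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup:} Combinatorial intersection cohomology for fans, {\it Tohoku Math. J.} {\bf 54} (2002), 1--41; numbering as in arXiv:math/0002181.

\bibitem{Bl1} {\sc R. Blache:} Polygones de Newton de certaines sommes de caract\`eres et s\'eries de Poincar\'e, arXiv:0802.3889.

\bibitem{Bl2} {\sc R. Blache:} Generic ordinarity for abelian coverings of the projective line, arXiv:2607.21033.

\bibitem{BF} {\sc R. Blache, \'E. F\'erard:} Newton stratification for polynomials: the open stratum, {\it J. Number Theory} {\bf 123} (2007), 456--472.

\bibitem{BFZ} {\sc R. Blache, \'E. F\'erard, H. J. Zhu:} Hodge--Stickelberger polygons for $L$-functions of exponential sums of $P(x^s)$, arXiv:0706.2340.

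\bibitem{Bo} {\sc L. Borisov:} On stringy cohomology spaces, {\it Duke Math. J.} {\bf 163} (2014), 1105--1126.

\bibitem{Ka1} {\sc N. M. Katz:} Slope filtration of $F$-crystals, {\it Ast\'erisque} {\bf 63} (1979), 113--164.

\bibitem{Ka2} {\sc N. M. Katz:} Larsen's alternative, moments, and the monodromy of Lefschetz pencils, in {\it Contributions to automorphic forms, geometry, and number theory}, Johns Hopkins Univ. Press, 2004.

\bibitem{Ko} {\sc E. R. Kolchin:} Algebraic groups and algebraic dependence, {\it Amer. J. Math.} {\bf 90} (1968), 1151--1164.

\bibitem{Kou} {\sc A. G. Kouchnirenko:} Poly\`edres de Newton et nombres de Milnor, {\it Invent. Math.} {\bf 32} (1976), 1--31.

\bibitem{Ma} {\sc B. Malgrange:} {\it \'Equations diff\'erentielles \`a coefficients polynomiaux}, Progress in Math. {\bf 96}, Birkh\"auser, 1991.

\bibitem{Ren} {\sc R. Ren:} Asymptotic low slopes of toric exponential sums, arXiv:2610.25789.

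\bibitem{Se} {\sc J.-P. Serre:} Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques, {\it Publ. Math. IH\'ES} {\bf 12} (1962), 69--85.

\bibitem{Sh} {\sc A. B. Shidlovskii:} {\it Transcendental numbers}, de Gruyter, 1989.

\bibitem{St} {\sc R. P. Stanley:} Subdivisions and local $h$-vectors, {\it J. Amer. Math. Soc.} {\bf 5} (1992), 805--851.

\bibitem{Sta} {\sc A. Stapledon:} Formulas for monodromy, {\it Res. Math. Sci.} {\bf 4} (2017), article 8.

\bibitem{Wan1} {\sc D. Wan:} Newton polygons of zeta functions and $L$-functions, {\it Ann. of Math.} {\bf 137} (1993), 249--293.

\bibitem{Wan2} {\sc D. Wan:} Variation of $p$-adic Newton polygons for $L$-functions of exponential sums, {\it Asian J. Math.} {\bf 8} (2004), 427--472.

\bibitem{Wg} {\sc H. Wang:} Stringy irregular Hodge numbers for non-simplicial toric Landau--Ginzburg data, arXiv:2609.29579.

\bibitem{Zhu1} {\sc H. J. Zhu:} Asymptotic variation of $L$-functions of one-variable exponential sums, {\it J. reine angew. Math.} {\bf 572} (2004), 219--233.

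\bibitem{Zhu2} {\sc H. J. Zhu:} Asymptotic variation of $L$-functions of exponential sums, arXiv:1211.5875.

\end{thebibliography}
\end{document}
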